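\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\boldsymbol{t}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sinc}{sinc}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{proposition}[theo]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Approximation of Dirac operators: exact threshold and rate]{Approximation of Dirac operators with $\boldsymbol{\delta}$-shell potentials in the norm resolvent sense: the exact threshold and the exact rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Dirac operators in $\R^2$ and $\R^3$ with a potential squeezed into an $\eps$-neighbourhood of a $C^2$-hypersurface. For electrostatic, Lorentz scalar and anomalous magnetic interactions with Lipschitz coefficients we find an explicit condition which is necessary and sufficient for norm resolvent convergence, for every hypersurface in the class considered and every nonnegative transverse shape of the potential. Under this condition the norm of the resolvent difference is $c\,\eps^{1/2}+O(\eps^{3/4})$ with $c>0$, unless the potential vanishes, and the spectra converge at the rate $\eps$. For arbitrary Hermitian matrix potentials we characterize the convergence that is stable under small perturbations.
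\end{abstract}

\maketitle

\section{Introduction}

A relativistic particle that meets a thin and strong barrier along a curve or surface $\Sigma$ is commonly described by the formal Dirac operator
\[
 -i(\alpha\cdot\nabla)+m\beta+\widetilde V\delta_\Sigma .
\]
To justify this model one has to obtain it as a limit of operators with regular potentials, preferably in the norm resolvent sense, since this controls the spectrum. In one dimension the problem goes back to \v{S}eba \cite{S89}, see also \cite{H97,T20}. In two and three dimensions strong resolvent convergence was proved in \cite{BHT23,CLMT21,MP18,Z23}. Norm resolvent convergence is due to Behrndt, Holzmann and Stelzer-Landauer, under an implicit smallness condition in \cite{BHS23} and under an explicit one in \cite{BHS25}; confining interactions are treated in \cite{SL25}. The aim of this paper is to determine exactly when norm resolvent convergence holds and how fast it is.

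We first describe the setting. Let $\theta\in\{2,3\}$ and $N=2\theta-2$. Let $\Sigma\subset\R^\theta$ be the boundary of a bounded or unbounded $C^2$-domain $\Omega_+$ as in Section~\ref{sec_not}, with outer unit normal $\nu$, and write $\alpha_\xi=\alpha\cdot\xi$. By a \emph{profile} we mean a bounded measurable function $W:\Sigma\times\R\to\C^{N\times N}$ with Hermitian values such that
\[
 W(x,s)=0\ \text{ for }|s|\ge1,\qquad |W(x,s)-W(x',s)|\le C|x-x'| .
\]
For small $\eps>0$ set $V_\eps(x+t\nu(x))=\eps^{-1}W(x,t/\eps)$ for $x\in\Sigma$, $|t|<\eps$, and $V_\eps=0$ elsewhere. For $m\in\R$ the operator
\[
 H_\eps=-i(\alpha\cdot\nabla)+m\beta+V_\eps,\qquad \dom H_\eps=H^1(\R^\theta;\C^N),
\]
is self-adjoint in $L^2(\R^\theta;\C^N)$. Define the transfer matrices $M$ and $\Lambda$ by
\begin{equation}\label{eq_M}
 \partial_sM(x,s)=-i\alpha_{\nu(x)}W(x,s)M(x,s),\quad M(x,-1)=I,\quad \Lambda(x)=M(x,1).
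\end{equation}
The candidate for the limit is the operator $H_0$ which acts as $-i(\alpha\cdot\nabla)+m\beta$ on $\R^\theta\setminus\Sigma$ and has the domain
\[
 \dom H_0=\{v\in H^1(\R^\theta\setminus\Sigma;\C^N):\ \tr^-v=\Lambda\,\tr^+v\}.
\]
Here $\tr^\pm$ are the traces from $\Omega_+$ and $\Omega_-=\R^\theta\setminus\overline{\Omega_+}$. We write $R_\eps(z)=(H_\eps-z)^{-1}$ for $\eps\ge0$. The standard profiles are
\begin{equation}\label{eq_q}
 W(x,s)=q(s)V(x),\qquad 0\le q\in L^\infty((-1,1)),\quad \int_{-1}^1q(s)\,ds=1 .
\end{equation}
For them $\Lambda=\exp(-i\alpha_\nu V)$. If $\cos(\frac12\alpha_\nu V)$ has a bounded inverse, the transmission condition can be written as
\[
 i\alpha_\nu(\tr^+v-\tr^-v)+\tfrac12\widetilde V(\tr^+v+\tr^-v)=0,\qquad \widetilde V=2\alpha_\nu\tan(\tfrac12\alpha_\nu V).
\]
Thus $H_0$ is the $\delta$-shell operator $H_{\widetilde V\delta_\Sigma}$ of \cite{BHS25}. The main result of that paper reads as follows.

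\begin{theo}[{\cite[Theorem~2.1]{BHS25}}]\label{theo_old}
Let $W$ be as in \eqref{eq_q} with $V=\eta I+\tau\beta$ and $\eta,\tau\in C^1_b(\Sigma;\R)$. If
\begin{equation}\label{eq_old}
 \sup\nolimits_\Sigma\,(\eta^2-\tau^2)<\pi^2/4,
\end{equation}
then $\|R_\eps(z)-R_0(z)\|=O(\eps^{1/2-r})$ for all $z\in\C\setminus\R$ and $r\in(0,\frac12)$.
\end{theo}

Counterexamples in \cite[Section~3]{BHS25} show that the constant $\pi^2/4$ cannot be raised in general. They have constant $\eta$ and $\tau$, and they concern either the critical values $\eta^2-\tau^2=(2j+1)^2\pi^2/4$ on a smooth compact $\Sigma$, or a straight line with constant $q$. The latter example is extended in \cite{SL24} to hypersurfaces with a flat part; see \cite[Remark~3.3]{BHS25}.

Our main result, Theorem~\ref{theo_main}, shows that \eqref{eq_old} is \emph{necessary} for every $\Sigma$, every $q$ and all Lipschitz coefficients. If it fails, the resolvents do not converge in norm to any operator, not even along a sequence $\eps_j\to0$. If it holds and $V\ne0$, then
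\[
 \|R_\eps(z)-R_0(z)\|=c(z)\eps^{1/2}+O(\eps^{3/4}),\qquad c(z)>0 .
\]
So the loss $\eps^{-r}$ can be removed, and no better rate is possible. The theorem also gives the exact condition when anomalous and normal magnetic terms are present, which for $\theta=2$ covers all Hermitian $V$.

For arbitrary profiles we prove the same rate under an ellipticity condition \eqref{eq_E} on a family of ordinary differential operators. In Theorem~\ref{theo_conv} we also obtain an $O(\eps)$-approximation with a corrector, and $O(\eps)$-convergence of the spectra. Condition \eqref{eq_E} is equivalent to convergence for all small perturbations of $W$ (Theorem~\ref{theo_stable}). It holds if $\sup_x\int|W(x,s)|\,ds<\pi/2$ (Corollary~\ref{cor_L1}), which is an explicit and optimal version of the smallness condition in \cite{BHS23}. Outside the class of Theorem~\ref{theo_main} we do not decide every borderline case: a profile that violates \eqref{eq_E} is only shown to be a limit of profiles for which convergence fails.

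We do not use the boundary integral operators of \cite{BHS23,BHS25}. Instead we conjugate $H_\eps$ with the transfer matrix. This device is due to Hughes \cite{H97}, and it was used in \cite{CLMT21} to prove strong resolvent convergence. We combine it with an elliptic estimate that is uniform in $\eps$ and is obtained by freezing coefficients, as is done for $\delta$-shell operators in \cite{R22}. That zero modes of the transverse operator obstruct convergence was observed for the straight line in \cite[Theorem~3.2]{BHS25}. Such modes are studied in \cite{ELP14}, and $\pi/2$ is the threshold of Klaus and Shaw \cite{KS03} for the Zakharov--Shabat system. To use these modes on a curved hypersurface of low regularity, we let the unitary group carry a wave packet from an artificial flat piece into $\Sigma$.

The paper is organized as follows. Section~\ref{sec_main} contains the characterizations of norm resolvent convergence. Their proofs rest on two obstructions, which are established in Section~\ref{sec_counter}, and on the convergence theorem for general profiles, which is proved in Section~\ref{sec_conv}.

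\subsection{Notations and assumptions}\label{sec_not}

\begin{enumerate}[(i)]
\item Constants $C>0$ may change from line to line and never depend on $\eps$. For matrices, $|\cdot|$ is the operator norm. We write $\|\cdot\|$ for $L^2$-norms and the associated operator norms, and $\|\cdot\|_1$ for the norm of $H^1(\R^\theta\setminus\Sigma;\C^N)$. The target space $\C^N$ is usually omitted. With $\sinc w=\sin(w)/w$, the expressions $\cos\sqrt d$ and $\sinc\sqrt d$ are entire functions of $d$.

\item The Dirac matrices $\alpha_1,\dots,\alpha_\theta,\beta\in\C^{N\times N}$ are Hermitian, anticommute and have square $I$. If another orthonormal basis $e_1,\dots,e_\theta$ of $\R^\theta$ is chosen, then $\alpha_j$ stands for $\alpha\cdot e_j$.

\item\label{it_Sigma} As in \cite{BHS23,BHS25}, we assume that $\Sigma=\partial\Omega_+\neq\emptyset$ is covered by finitely many open sets, in each of which $\Omega_+$ coincides with a rotated hypograph of a $C^2_b$-function, and that every ball of a fixed radius centred on $\Sigma$ lies in one of these sets. Then there is $r_0>0$ such that $(x,t)\mapsto x+t\nu(x)$ is a $C^1$-diffeomorphism from $\Sigma\times(-r_0,r_0)$ onto $\Omega_{r_0}$, where $\Omega_r=\{x:\dist(x,\Sigma)<r\}$; cf.\ \cite[Proposition~2.4]{BHS23}. Its inverse is denoted by $(p,t)$, and $\chi_r$ is the indicator function of $\Omega_r$. For small $r_0$ the map $p$ and the field $n=\nabla t=\nu\circ p$ have bounded derivatives, and the volume element is $(1+O(t))\,d\sigma\,dt$. We put $\partial_n=n\cdot\nabla$ and $\nabla^\top=\nabla-n\partial_n$.

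\item\label{it_chart} For $x_0\in\Sigma$ choose Cartesian coordinates with $x_0=0$ and $\nu(x_0)=e_\theta$. Near $0$ the set $\Sigma$ is the graph of a $C^2$-function $\zeta(y)$, $y\in\R^{\theta-1}$, with $\zeta(0)=0$ and $\nabla\zeta(0)=0$. Functions on $\Sigma$ are regarded as functions of $y$. The \emph{chart at $x_0$} is
\[
 \Psi(y,t)=(y,\zeta(y))+t\nu(y).
\]
One has $D\Psi(0,0)=I$, the map $y\mapsto D\Psi(y,0)$ is Lipschitz, and $D\Psi(y,t)=D\Psi(y,0)+O(t)$. The size of the chart and all these bounds are uniform in $x_0$. In the chart, $\partial_n=\partial_t$ and $\nabla^\top=\sum_{j<\theta}(\nabla y_j)\partial_{y_j}$.

\item On $(0,r_0)$ one has $\sup|f|^2\le C\|f\|\|f\|_{H^1}$ and $|f(t)-f(0)|^2\le t\|f'\|^2$. Applied on the normal segments, these inequalities give for $v\in H^1(\R^\theta\setminus\Sigma)$ and $r<r_0$
\begin{gather}
 \|\chi_rv\|^2\le Cr\|v\|\,\|v\|_1,\label{eq_layer}\\
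 \int_\Sigma\int_{0<\mp t<r}|v(x+t\nu(x))-\tr^\pm v(x)|^2\,dt\,d\sigma(x)\le Cr^2\|v\|_1^2 .\label{eq_layer2}
\end{gather}

\item By Gronwall's lemma, $M$ and $M^{-1}$ are bounded and Lipschitz on $\Sigma\times\R$. From \eqref{eq_M} we get $\partial_s(M^*\alpha_\nu M)=0$ and
\begin{equation}\label{eq_Mid}
 M^*\alpha_\nu M=\alpha_\nu,\qquad (-i\alpha_n\partial_n+V_\eps)\,M(p,t/\eps)=0\ \text{ in }\Omega_{r_0}.
\end{equation}
The first identity and Green's formula show that $H_0$ is symmetric.
\end{enumerate}

\section{Necessary and sufficient conditions for the approximation in the norm resolvent sense}\label{sec_main}

The following theorem is the main result of the paper.

\begin{theo}\label{theo_main}
Let $W$ be as in \eqref{eq_q} with
\[
 V=\eta I+\tau\beta+\lambda\,i\alpha_\nu\beta+\omega\,\alpha_\nu,
\]
where $\eta,\tau,\lambda,\omega:\Sigma\to\R$ are bounded and Lipschitz. Put
\[
 d=\eta^2-\tau^2-\lambda^2,\qquad F=\cos\sqrt d-|\lambda|\sinc\sqrt d .
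\]
Then the following statements are equivalent.
\begin{enumerate}[\upshape(i)]
\item $\sup_\Sigma d<\pi^2/4$ and $\inf_\Sigma F>0$.
\item For some $z\in\C\setminus\R$ and some sequence $\eps_j\to0+$ the operators $R_{\eps_j}(z)$ converge in norm.
\item $H_0$ is self-adjoint, and for every $z\in\C\setminus\R$ there is $c(z)\ge0$ such that
\[
 \|R_\eps(z)-R_0(z)\|=c(z)\eps^{1/2}+O(\eps^{3/4}),\qquad\eps\to0 .
\]
\end{enumerate}
In this case all conclusions of Theorem~\ref{theo_conv} hold. In particular, $c(z)$ is given by \eqref{eq_c} and is positive unless $V=0$.
\end{theo}

For $\lambda=0$ condition (i) reduces to \eqref{eq_old}. The choice $\lambda=0$, $\omega=\pi$ gives the magnetic approximation used in \cite[Theorem~2.5 and Corollary~2.7]{BHS25}, so those results also hold with the exact rate $\eps^{1/2}$.

The proof is based on a family of one-dimensional operators. Let $W$ be any profile, let $x\in\Sigma$, let $\xi$ be a unit tangent vector at $x$, and let $k\ge0$. The operator
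\[
 A(x,\xi,k)=-i\alpha_{\nu(x)}\frac{d}{ds}+k\alpha_\xi+W(x,\cdot),\qquad \dom A(x,\xi,k)=H^1(\R;\C^N),
\]
is self-adjoint in $L^2(\R;\C^N)$ and has no essential spectrum in $(-k,k)$. We say that $W$ is \emph{elliptic} if there is $c_*>0$ such that
\begin{equation}\label{eq_E}\tag{E}
 \|A(x,\xi,k)u\|\ge c_*k\|u\|\qquad\text{for all }x,\ \xi,\ k\text{ and all }u\in H^1(\R).
\end{equation}

To test this condition put $\Gamma=-i\alpha_\nu\alpha_\xi$ and $P_\pm=P_\pm(\xi)=\frac12(I\pm\Gamma)$. The matrix $\Gamma$ is a Hermitian involution. It commutes with $\beta$ and anticommutes with $\alpha_\nu$ and with $\alpha_\xi=i\alpha_\nu\Gamma$. Moreover, $P_+(-\xi)=P_-(\xi)$. For $h\in\ran P_+$ let $u_h$ solve
\begin{equation}\label{eq_ode}
 u'=(k\Gamma-i\alpha_\nu W(x,s))u,\qquad u(-1)=h,
\end{equation}
and define
\[
 \gamma(x,\xi,k)=\min\{|P_+u_h(1)|:\ h\in\ran P_+,\ |h|=1\}.
\]
For $k>0$ the kernel of $A(x,\xi,k)$ consists of those $u_h$ for which $P_+u_h(1)=0$.

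\begin{lemma}\label{lem_crit}
If $W$ is elliptic, then $\gamma\ge c_*/2$. Conversely, if $\gamma$ has a positive lower bound for all $x$, $\xi$ and $0\le k\le K$, where $K>\sup|W|$, then $W$ is elliptic.
\end{lemma}

\begin{proof}
We write $A=A(x,\xi,k)$. Assume \eqref{eq_E}, and let $k>0$ and $|h|=1$. Define $u=u_h$ on $(-\infty,1]$ and $u(s)=e^{-k(s-1)}u_h(1)$ for $s>1$. Then $\|Au\|^2=2k|P_+u_h(1)|^2$ and $\|u\|^2\ge1/(2k)$. Hence $|P_+u_h(1)|\ge c_*/2$. The case $k=0$ follows by continuity.

For the converse note that $\|(A-W)u\|^2=\|u'\|^2+k^2\|u\|^2$, which gives \eqref{eq_E} for $k\ge K$. Let $0<k\le K$ and
\[
 g=i\alpha_\nu Au=u'-k\Gamma u+i\alpha_\nu Wu .
\]
Integration on the two half-lines where $W=0$ yields
\[
 P_-u(-1)=\int_{-\infty}^{-1}e^{k(s+1)}P_-g\,ds,\qquad P_+u(1)=-\int_1^\infty e^{-k(s-1)}P_+g\,ds .
\]
Both vectors have length at most $(2k)^{-1/2}\|g\|$. With $h=P_+u(-1)$, Gronwall's lemma gives $|u-u_h|\le Ck^{-1/2}\|g\|$ on $[-1,1]$. Therefore $|P_+u_h(1)|\le Ck^{-1/2}\|g\|$. By assumption $|h|$ obeys a bound of the same form, and so
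\[
 k|u(s)|^2\le C\|g\|^2,\qquad |s|\le1 .
\]
On the half-lines $J_\pm=\{\pm s>1\}$ we have
\[
 \|g\|^2_{L^2(J_\pm)}=\|u'\|^2_{L^2(J_\pm)}+k^2\|u\|^2_{L^2(J_\pm)}\pm k\langle\Gamma u(\pm1),u(\pm1)\rangle .
\]
The last two displays imply $k^2\|u\|^2\le C\|g\|^2$.
\end{proof}

For the profiles of Theorem~\ref{theo_main}, equation \eqref{eq_ode} splits into real $2\times2$ systems. Fix $x\in\Sigma$ and $\sigma\in\{\pm1\}$, put $Q(s)=\int_{-1}^sq$, and let $a=a_\sigma(s;k)$ and $b=b_\sigma(s;k)$ solve
\begin{equation}\label{eq_ab}
\begin{aligned}
 a'&=(k+\sigma\lambda q)a-(\eta-\sigma\tau)qb,& a(-1)&=1,\\
 b'&=-(k+\sigma\lambda q)b+(\eta+\sigma\tau)qa,& b(-1)&=0 .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem_ab}
The following assertions hold.
\begin{enumerate}[\upshape(i)]
\item If $h\in\ran P_+$ and $\beta h=\sigma h$, then $u_h=e^{-i\omega Q}(ah-ib\alpha_\nu h)$, and $\langle\alpha_\xi u_h,u_h\rangle=-2ab|h|^2$ pointwise.
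\item $a(s;0)=f_\sigma(Q(s))$, where $f_\sigma(Q)=\cos(\sqrt d\,Q)+\sigma\lambda Q\sinc(\sqrt d\,Q)$.
\item If $a(\cdot;0)>0$ on $[-1,1]$, then $a(1;k)\ge\min\{a(1;0),e^{-|\lambda|}\}$ for all $k\ge0$.
\item For large $k$ one has $a(\cdot;k)>0$ on $[-1,1]$.
\item If $a(\cdot;k)$ is nonnegative on $[-1,1]$ and has a zero there, then $a(1;k)=0$ and $\eta\int_{-1}^1ab\,ds>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $-i\alpha_\nu V=-i\alpha_\nu(\eta+\tau\beta)+\lambda\beta-i\omega$. The vector $\alpha_\nu h$ is orthogonal to $h$, and it is an eigenvector of $\Gamma$ and $\beta$ with eigenvalues $-1$ and $-\sigma$. Furthermore, $\alpha_\xi h=i\alpha_\nu h$. Substitution now gives (i). For $k=0$ the coefficient matrix in \eqref{eq_ab} is $q$ times a constant matrix with square $-dI$, which gives (ii).

Put $D=\eta^2-\tau^2$, $\ell(s)=k(s+1)+\sigma\lambda Q(s)$ and $\widetilde a=e^{-\ell}a$. Then $\widetilde a(-1)=1$ and
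\begin{equation}\label{eq_volt}
\begin{aligned}
 b(s)&=(\eta+\sigma\tau)\int_{-1}^se^{\ell(r)-\ell(s)}q(r)a(r)\,dr,\\
 \widetilde a'(s)&=-Dq(s)\int_{-1}^se^{2(\ell(r)-\ell(s))}q(r)\widetilde a(r)\,dr .
\end{aligned}
\end{equation}
Thus $\sup|\widetilde a-1|\le Ck^{-1}\sup|\widetilde a|$ on $[-1,1]$, and (iv) follows.

If $D\le0$, then $\widetilde a$ is nondecreasing as long as it is positive. Hence $a\ge e^{-|\lambda|}$, so that (iii) holds and (v) is void. Now let $D>0$. As long as $a(\cdot;k)>0$, the function $y_k=(\eta-\sigma\tau)b/a$ is nonnegative by \eqref{eq_volt}, and
\[
 y_k'=-2(k+\sigma\lambda q)y_k+Dq+qy_k^2,\qquad a'/a=k+\sigma\lambda q-qy_k .
\]
Under the assumption in (iii), $y_0$ exists on $[-1,1]$. The difference $y_0-y_k$ vanishes at $-1$ and satisfies
\[
 (y_0-y_k)'=q(y_0+y_k-2\sigma\lambda)(y_0-y_k)+2ky_k .
\]
Therefore $y_k\le y_0$, and $a(\cdot;k)\ge a(\cdot;0)$ as long as $a(\cdot;k)>0$. It follows that $a(\cdot;k)$ has no zero, and (iii) is proved.

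In the situation of (v), $\widetilde a$ is nonnegative and nonincreasing, so $\widetilde a(1)=0$. Since $\eta+\sigma\tau$ has the sign of $\eta\neq0$, formula \eqref{eq_volt} gives $\eta ab\ge0$. Finally, $ab$ does not vanish identically, because $(\widetilde a^2)'=-2e^{-2\ell}(\eta-\sigma\tau)q\,ab$ and $\widetilde a$ is not constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo_main}]
Choose an orthonormal basis $(h_j)$ of $\ran P_+$ with $\beta h_j=\sigma_jh_j$. By Lemma~\ref{lem_ab}~(i),
\begin{equation}\label{eq_diag}
 P_+u_{h_j}(1)=e^{-i\omega}a_{\sigma_j}(1;k)h_j,\qquad \gamma(x,\xi,k)=\min_j|a_{\sigma_j}(1;k)| .
\end{equation}

Assume (i). The function $f_\sigma$ solves $f''=-df$ with $d<\pi^2/4$, so it has at most one zero in $[0,1]$, and such a zero is simple. Since $f_\sigma(0)=1$ and $f_\sigma(1)\ge F>0$, it is positive on $[0,1]$. Lemma~\ref{lem_ab} and \eqref{eq_diag} give $\gamma\ge\min\{F,e^{-|\lambda|}\}$. Hence $W$ is elliptic by Lemma~\ref{lem_crit}, and Theorem~\ref{theo_conv} yields (iii) and the final assertion. Clearly (iii) implies (ii).

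Now assume that (i) fails. We show that (ii) fails. At each point choose $\sigma_*$ with $\sigma_*\lambda=-|\lambda|$, so that $F=f_{\sigma_*}(1)$.

\emph{Case 1: $\inf|F|=0$.} Let $h$ be a unit vector with $\beta h=\sigma_*h$. For $k=0$ the solutions of \eqref{eq_ode} are given by $M$. Hence Lemma~\ref{lem_ab} gives
\[
 P_+(\xi)\Lambda(x)P_+(\xi)h=e^{-i\omega}F(x)P_+(\xi)h\qquad\text{for all }\xi,
\]
and Theorem~\ref{theo_critical} applies.

\emph{Case 2: $\inf|F|>0$.} If $F>0$ and $d<\pi^2/4$ held everywhere, then $\cos\sqrt d\ge\inf F>0$ would imply (i). So there is $x_0$ at which either $F<0$, or $F>0$ and $d\ge\pi^2/4$. In both cases $f_{\sigma_*}$ takes negative values on $[0,1]$. Indeed, in the second case $f_{\sigma_*}(\pi/(2\sqrt d))\le0<f_{\sigma_*}(1)$, and all zeros are simple. Consider at $x_0$ the closed set
\[
 \Bigl\{k\ge0:\ \min_{\sigma=\pm1}\ \min_{|s|\le1}a_\sigma(s;k)\le0\Bigr\}.
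\]
It contains all small $k$ and is bounded by Lemma~\ref{lem_ab}~(iv), so it has a maximum $k_0>0$. Both functions $a_\sigma(\cdot;k_0)$ are nonnegative on $[-1,1]$, and one of them, say $a_{\sigma_0}$, has a zero. Since $P_+(\xi)+P_+(-\xi)=I$, we can choose $\xi$ such that $\sigma_0$ occurs among the $\sigma_j$.

By Lemma~\ref{lem_ab}~(v) and \eqref{eq_diag}, the kernel of $A(x_0,\xi,k_0)$ is nontrivial. It is spanned by those $u_{h_j}$ for which $a_{\sigma_j}(1;k_0)=0$. For these, $ab=0$ outside $[-1,1]$, and therefore $\eta\langle\alpha_\xi u_{h_j},u_{h_j}\rangle_{L^2(\R)}<0$. The planes spanned by $h_j$ and $\alpha_\nu h_j$ are mutually orthogonal and invariant under $\alpha_\xi$. Consequently the quadratic form of $\alpha_\xi$ is definite on the kernel, and Theorem~\ref{theo_mode} applies.
\end{proof}

For general profiles, ellipticity describes the interior of the set on which convergence holds. By a \emph{perturbation} we mean a Hermitian function $Z\in L^\infty((-1,1);\C^{N\times N})$, regarded as a profile that does not depend on $x$.

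\begin{theo}\label{theo_stable}
A profile $W$ is elliptic if and only if, for all perturbations $Z$ with $\|Z\|_\infty$ sufficiently small, the operators $H_\eps$ with profile $W+Z$ converge in the norm resolvent sense.
\end{theo}

\begin{proof}
Put $K=\sup|W|+1$. For $k\le K$ the function $\gamma$ changes by $O(\|Z\|_\infty)$ when $W$ is replaced by $W+Z$. Hence ellipticity is stable by Lemma~\ref{lem_crit}, and Theorem~\ref{theo_conv} gives one implication.

Let $W$ be non-elliptic and let $\rho>0$ be small. By Lemma~\ref{lem_crit} and continuity there are $x_0$, $\xi$, $k\in(0,K]$ and a unit vector $h\in\ran P_+$ with $|P_+u_h(1)|\le\rho$. We construct $Z=O(\rho)$ such that Theorem~\ref{theo_mode} applies to $W+Z$. The constants below do not depend on $\rho$, and $A=A(x_0,\xi,k)$.

\emph{Step 1.} On $[-1,1]$ we have $C^{-1}\le|u_h|\le C$ and $|u_h'|\le C$. The cone $\mathcal C=\{w\in\C^N:\langle\alpha_\nu w,w\rangle=0\}$ contains $\ran P_+$ and $\ran P_-$. It also contains all values of $u_h$, since $\langle\alpha_\nu u_h,u_h\rangle$ is constant. With $w^\pm=\frac12(I\pm\alpha_\nu)w$, the map
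\[
 \mathcal N(w)=w^++\frac{|w^+|}{|w^-|}\,w^-
\]
is smooth near $\mathcal C\setminus\{0\}$, takes values in $\mathcal C$, and is the identity on $\mathcal C\setminus\{0\}$. Thus
\[
 u_1(s)=\mathcal N\bigl(u_h(s)-\tfrac{s+1}{2}P_+u_h(1)\bigr)
\]
takes values in $\mathcal C$ and satisfies $u_1(-1)=h$, $u_1(1)\in\ran P_-$ and $\|u_1-u_h\|_{W^1_\infty}\le C\rho$.

Choose a nonzero $\psi\in C_c^\infty((-1,1))$ with $\psi\ge0$, supported so close to $-1$ that $\langle\Gamma u_1,u_1\rangle>0$ on its support. For $u=e^{i\kappa\psi\alpha_\nu}u_1$ the derivative of $\int\langle\alpha_\xi u,u\rangle\,ds$ at $\kappa=0$ equals $2\int\psi\langle\Gamma u_1,u_1\rangle\,ds>0$. Fix a small $\kappa$ such that $\int\langle\alpha_\xi u,u\rangle\,ds\ne0$ and $\|u-u_h\|_{W^1_\infty}\le C\rho$. Extend $u$ by $u(s)=e^{-k(|s|-1)}u(\pm1)$ for $\pm s>1$. This does not change the integral.

\emph{Step 2.} The function $g=-Au$ is supported in $[-1,1]$, and $|g|\le C\rho$. Since $u$ takes values in $\mathcal C$, the product $\langle g,u\rangle$ is real pointwise. Hence
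\[
 Z_0=|u|^{-2}(gu^*+ug^*)-|u|^{-4}\langle g,u\rangle uu^*
\]
is a perturbation of size $O(\rho)$ with $Z_0u=g$. This means that $u\in\mathcal K:=\ker(A+Z_0)$.

\emph{Step 3.} Let $Y=I-|u|^{-2}uu^*$ on $(-1,1)$ and $Y=0$ elsewhere. Then $Y\ge0$ and $Yu=0$. If $\phi\in\mathcal K$ and $Y\phi=0$, then $\phi$ is a multiple of $u$ at one point, and hence everywhere by uniqueness for the differential equation. So the compression $Y_1$ of $Y$ to $\mathcal K\ominus\C u$ is positive definite. The subspace $u^\perp$ reduces $A+Z_0+\kappa'Y$. On it the Schur complement with respect to $\mathcal K\ominus\C u$ is $\kappa'Y_1+O(\kappa'^2)$, which is invertible for small $\kappa'\in(0,\rho)$. With $Z=Z_0+\kappa'Y$ we obtain $\ker(A+Z)=\C u$, and Theorem~\ref{theo_mode} applies.
\end{proof}

\begin{cor}\label{cor_L1}
Every profile with $\mu:=\sup_{x\in\Sigma}\int_{-1}^1|W(x,s)|\,ds<\pi/2$ is elliptic, so the conclusions of Theorem~\ref{theo_conv} hold for it. For every $\Sigma$ there is a profile with $\mu=\pi/2$ for which norm resolvent convergence fails.
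\end{cor}

\begin{proof}
Let $u=u_h$ with $|h|=1$, and put $\varrho=\langle\Gamma u,u\rangle/|u|^2$. Then $\varrho(-1)=1$ and $|(\Gamma-\varrho)u|^2=(1-\varrho^2)|u|^2$. By \eqref{eq_ode},
\[
 \varrho'=2|u|^{-2}\operatorname{Re}\langle u',(\Gamma-\varrho)u\rangle\ge2k(1-\varrho^2)-2|W|\sqrt{1-\varrho^2}.
\]
So $(\arccos\varrho)'\le2|W|$ wherever $|\varrho|<1$, and hence $\arccos\varrho(1)\le2\mu$. This gives $|P_+u(1)|\ge|u(1)|\cos\mu\ge e^{-2k-\mu}\cos\mu$, and Lemma~\ref{lem_crit} applies. For the last assertion take $V=\frac\pi2I$ in Theorem~\ref{theo_main}.
\end{proof}

\section{Obstructions to norm resolvent convergence}\label{sec_counter}

In this section $W$ is an arbitrary profile. Both obstructions come from functions of bounded graph norm that concentrate at $\Sigma$.

\begin{lemma}\label{lem_obst}
Assume that there is $c>0$ with the following property: for every small $r>0$ and all $\eps$ that are sufficiently small depending on $r$, there is $u\in H^1(\R^\theta)$ with $\|u\|+\|H_\eps u\|\le1$ and $\|\chi_ru\|\ge c$. Then $R_{\eps_j}(z)$ does not converge in norm for any $z\in\C\setminus\R$ and any sequence $\eps_j\to0$.
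\end{lemma}

\begin{proof}
Suppose that $R_{\eps_j}(z)\to B$ in norm. The assumption gives $\|\chi_rB\|\ge c/(1+|z|)$ for all small $r$. On the other hand, $R_{\eps_j}(z)$ is bounded from $L^2$ to $H^1$ for each fixed $j$. Thus $\|\chi_rR_{\eps_j}(z)\|\to0$ as $r\to0$ by \eqref{eq_layer}, and therefore $\|\chi_rB\|\to0$. This is a contradiction.
\end{proof}

The next lemma is also needed in Section~\ref{sec_conv}. In the chart at $x_0$ put
\begin{equation}\label{eq_L}
 L_\eps w=-i\alpha_\theta M(x_0,t/\eps)\partial_tw-i\sum_{j<\theta}\alpha_jM(x_0,t/\eps)\partial_{y_j}w .
\end{equation}

\begin{lemma}\label{lem_local}
Let $w\in H^1(\R^\theta)$ be compactly supported in the domain of the chart, and define $u\in H^1(\R^\theta)$ by $u(\Psi(y,t))=M(y,t/\eps)w(y,t)$. Then, with $C$ independent of $x_0$,
\[
 |(H_\eps u)\circ\Psi-L_\eps w|\le C(|y|+|t|)|\nabla w|+C|w| .
\]
\end{lemma}

\begin{proof}
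Write $M=M(y,t/\eps)$. By \eqref{eq_Mid},
\[
 (H_\eps u)\circ\Psi=-i\alpha_nM\partial_tw-i\sum_{j<\theta}(\alpha\cdot\nabla y_j)\partial_{y_j}(Mw)+m\beta Mw .
\]
The derivatives $\partial_{y_j}M$ are bounded. The differences $n-e_\theta$, $\nabla y_j-e_j$ and $M-M(x_0,t/\eps)$ are $O(|y|+|t|)$.
\end{proof}

The first obstruction occurs when the limiting transmission condition degenerates.

\begin{theo}\label{theo_critical}
Assume that for every $\rho>0$ there are $x_0\in\Sigma$ and a unit vector $h\in\C^N$ such that $|P_+(\xi)\Lambda(x_0)P_+(\xi)h|\le\rho$ for all unit tangent vectors $\xi$ at $x_0$. Then the conclusion of Lemma~\ref{lem_obst} holds.
\end{theo}

\begin{proof}
Fix a nonzero $\phi\in C_c^\infty((0,\infty))$. For $\rho$, $x_0$ and $h$ as in the assumption, work in the chart at $x_0$. Define $w$ by its Fourier transform with respect to $y$,
\[
 \widehat w(k\xi,t)=\phi(k)e^{-k|t|}P_+(\xi)h,\qquad k>0,\ |\xi|=1 .
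\]
Then $w\in H^1(\R^\theta)$, and $w$ and $\nabla w$ decay faster than any power, uniformly in $x_0$ and $h$. Since $|P_+(\xi)h|^2+|P_+(-\xi)h|^2=1$, the norm $\|w\|>0$ does not depend on $x_0$ and $h$.

Let $L_0$ be given by \eqref{eq_L} with $M(x_0,t/\eps)$ replaced by $I$ for $t<0$ and by $\Lambda(x_0)$ for $t>0$. Using $\alpha_\xi=i\alpha_\theta\Gamma$ we find
\[
 \widehat{L_0w}=\begin{cases}-2ik\alpha_\theta P_-\widehat w=0,&t<0,\\ 2ik\alpha_\theta P_+\Lambda(x_0)\widehat w,&t>0.\end{cases}
\]
Thus $\|L_0w\|\le C\rho$. Let $\psi$ be a fixed cut-off function that is supported in the domain of the chart and equals one near $0$. Put $w_\rho=\psi\,\rho^{-\theta/2}w(\cdot/\rho)$. Then
\[
 \|w_\rho\|+\|L_0w_\rho\|+\|(|y|+|t|)\nabla w_\rho\|\le C
\]
uniformly in $\rho$. Given $r>0$, fix $\rho$ so small that the norm of $w_\rho$ on $\{|t|<r\}$ is at least $\|w\|/2$. By dominated convergence, $L_\eps w_\rho\to L_0w_\rho$ in $L^2$ as $\eps\to0$. Hence the function $u$ associated with $w_\rho$ in Lemma~\ref{lem_local} satisfies $\|u\|+\|H_\eps u\|\le C$ and $\|\chi_ru\|\ge1/C$ for small $\eps$, with $C$ independent of $r$. Lemma~\ref{lem_obst} completes the proof.
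\end{proof}

The second obstruction is a transverse zero mode with nonzero velocity. It suffices that such a mode exists at a single point of $\Sigma$.

\begin{theo}\label{theo_mode}
Assume that $\mathcal K=\ker A(x_0,\xi,k)\ne\{0\}$ for some $x_0$, $\xi$ and $k>0$, and that the form $\phi\mapsto\langle\alpha_\xi\phi,\phi\rangle_{L^2(\R)}$ is definite on $\mathcal K$. Then the conclusion of Lemma~\ref{lem_obst} holds.
\end{theo}

\begin{proof}
Use the chart at $x_0=0$, with $e_1=\pm\xi$ chosen such that
\[
 \langle\alpha_1\phi,\phi\rangle\ge c_0\|\phi\|^2,\qquad \phi\in\mathcal K,
\]
for some $c_0>0$. Put $A=A(x_0,\xi,k)$ and $L=4+16/c_0$, and let $\Pi$ be the orthogonal projection onto $\mathcal K$. As $0$ is a discrete eigenvalue of $A$,
\begin{equation}\label{eq_gap}
 \|(I-\Pi)\phi\|\le C\|A\phi\|,\qquad\phi\in H^1(\R).
\end{equation}
We introduce a small parameter $\delta>0$. Constants $C$ do not depend on $\delta$, whereas constants $C_\delta$ may. Throughout, $\eps$ is small depending on $\delta$.

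\emph{Step 1: attaching a flat piece.} Choose $\vartheta\in C_c^\infty(\R^{\theta-1};[0,1])$ with $\vartheta=0$ for $y_1\le-1$ and $\vartheta=1$ on $\{y_1\ge0,\ |y|\le2L\}$. Put
\[
 \widetilde\zeta(y)=\vartheta(y/\delta)\zeta(y),\qquad
 \widetilde W(y,s)=W(0,s)+\vartheta(y/\delta)\bigl(W(y,s)-W(0,s)\bigr).
\]
Since $\zeta(0)=0$ and $\nabla\zeta(0)=0$, the $C^2_b$-norm of $\widetilde\zeta$ is bounded uniformly in $\delta$. The same is true for the Lipschitz constant of $\widetilde W$, and $|\widetilde W(y,s)-W(0,s)|\le C\delta$. Let $\widetilde\Sigma$ be the graph of $\widetilde\zeta$, and let $\widetilde V_\eps$, $\widetilde H_\eps$ and $\widetilde\chi_r$ correspond to $\widetilde\Sigma$ and $\widetilde W$. For $\eps,r<\delta$,
\begin{equation}\label{eq_agree}
\begin{aligned}
 &\widetilde V_\eps(x)=\eps^{-1}W(0,x_\theta/\eps)&&\text{if }x_1\le-2\delta,\\
 &\widetilde V_\eps(x)=V_\eps(x),\quad\widetilde\chi_r(x)=\chi_r(x)&&\text{if }x_1\ge\delta\text{ and }|x|\le L\delta .
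\end{aligned}
\end{equation}
In the rest of the proof $n$, $p$, $t$, $\Psi$ and $\nabla^\top$ refer to $\widetilde\Sigma$. The bounds in Section~\ref{sec_not}~\eqref{it_Sigma} and \eqref{it_chart} are uniform in $\delta$. We cut off $n$ at a fixed distance from $\widetilde\Sigma$, so that it becomes a $C^1_b$-field on $\R^\theta$.

Take a nonzero $\phi\in\mathcal K$ and $\psi\in C_c^\infty(B(-3\delta e_1,\delta))$ with $\psi(-3\delta e_1)\ne0$. Define
\[
 u_0(x)=c_\eps\,\eps^{-1/2}\psi(x)e^{ik\xi\cdot x/\eps}\phi(x_\theta/\eps),\qquad u(T)=e^{-iT\widetilde H_\eps}u_0,
\]
where $c_\eps>0$ is chosen such that $\|u_0\|=1$. The numbers $c_\eps$ stay bounded as $\eps\to0$. From $A\phi=0$ and \eqref{eq_agree} we get $\|\widetilde H_\eps u_0\|\le C_\delta$. Since $\|\nabla u\|=\|(\alpha\cdot\nabla)u\|$, it follows for all $T$ that
\begin{equation}\label{eq_cons}
 \|u(T)\|=1,\qquad\|\widetilde H_\eps u(T)\|\le C_\delta,\qquad\eps\|\nabla u(T)\|\le C .
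\end{equation}
We consider $0\le T\le T_1:=16\delta/c_0$. The continuity equation $\partial_T|u|^2+\sum_j\partial_j\langle\alpha_ju,u\rangle=0$ shows that the propagation speed is at most one. Hence $u(T)$ is supported in $\{|x|\le L\delta\}$.

\emph{Step 2: the tangential momentum is almost conserved.} Put
\[
 X_j=-i\eps\nabla^\top_j-k\xi_j,\qquad j=1,\dots,\theta .
\]
Since $n=e_\theta$ on $\supp u_0$, we have $\|X_ju_0\|\le C_\delta\eps$. We claim that
\begin{equation}\label{eq_comm}
 |\langle X_jf,\widetilde H_\eps g\rangle-\langle\widetilde H_\eps f,X_j^*g\rangle|\le C(\eps\|\nabla f\|+\|f\|)\|g\|,\qquad f,g\in H^1(\R^\theta),
\end{equation}
where $X_j^*$ is the formal adjoint. By density we may take $f,g\in C_c^\infty$. If $\widetilde W$ is smooth in $s$, the left hand side is $|\langle[\widetilde H_\eps,X_j]f,g\rangle|$. The commutator of $X_j$ with the free operator is $\eps$ times a first order operator with bounded coefficients. Its commutator with $\widetilde V_\eps$ is $i\eps\nabla_j^\top\widetilde V_\eps$. Because $\nabla^\top t=0$, this is bounded in terms of the Lipschitz constant of $\widetilde W$ in $y$ alone. Mollification of $\widetilde W$ in $s$ and dominated convergence give \eqref{eq_comm} in general.

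Let $g(T)=e^{-iT\widetilde H_\eps}g_0$ with $g_0\in H^1$. Both $u$ and $g$ are continuous with values in $H^1$ and continuously differentiable with values in $L^2$. Therefore
\[
 \frac{d}{dT}\langle X_ju,g\rangle=i\langle X_ju,\widetilde H_\eps g\rangle-i\langle\widetilde H_\eps u,X_j^*g\rangle .
\]
By \eqref{eq_cons} and \eqref{eq_comm} this is bounded by $C\|g_0\|$. As $g_0$ is arbitrary,
\begin{equation}\label{eq_X}
 \|X_ju(T)\|\le C_\delta\eps+CT_1\le C\delta .
\end{equation}

\emph{Step 3: the solution stays close to the zero modes.} On the support of $u=u(T)$ we have $|n-e_\theta|\le C\delta$ and
\[
 \eps\widetilde H_\eps u=\bigl(-i\eps\alpha_n\partial_n+k\alpha_\xi+\widetilde W(p,t/\eps)\bigr)u+\sum_j\alpha_jX_ju+\eps m\beta u .
\]
Put $w(y,s)=\eps^{1/2}u(\Psi(y,\eps s))$, extended by zero. The Jacobian of $\Psi$ is $1+O(\delta)$ on the relevant set. Hence \eqref{eq_cons} and \eqref{eq_X} give $\|w\|=1+O(\delta)$ and $\|Aw\|\le C\delta$, where $A$ acts in the variable $s$. By \eqref{eq_gap}, $\|w-\Pi w\|\le C\delta$. This has two consequences. First,
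\begin{equation}\label{eq_vel}
 \langle\alpha_1u(T),u(T)\rangle\ge c_0-C\delta\ge c_0/2
\end{equation}
if $\delta$ is small. Second, for fixed $r\in(0,\delta)$,
\begin{equation}\label{eq_conc}
 \|(1-\widetilde\chi_r)u(T)\|\le C\delta+C\|\chi_{\{|s|\ge r/\eps\}}\Pi\|,
\end{equation}
and the last term tends to zero with $\eps$, because $\Pi$ has finite rank.

\emph{Step 4: the packet reaches $\Sigma$.} The continuity equation gives $\frac{d}{dT}\langle x_1u,u\rangle=\langle\alpha_1u,u\rangle$. Thus, by \eqref{eq_vel},
\[
 \langle x_1u(T_1),u(T_1)\rangle\ge-4\delta+c_0T_1/2=4\delta .
\]
Since $x_1\le L\delta$ on the support, the integral of $|u(T_1)|^2$ over $\{x_1\ge2\delta\}$ is at least $2/L$. Let $\varphi(x_1)$ be a smooth function with values in $[0,1]$ that vanishes for $x_1\le\delta$ and equals one for $x_1\ge2\delta$. Put $f=\varphi u(T_1)$. By \eqref{eq_agree}, \eqref{eq_cons} and \eqref{eq_conc},
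\[
 \|f\|+\|H_\eps f\|\le C_\delta,\qquad\|\chi_rf\|\ge(2/L)^{1/2}-C\delta-o(1)\quad\text{as }\eps\to0 .
\]
Now fix $\delta$ so small that $C\delta<\frac12(2/L)^{1/2}$. The bounds then do not depend on $r$, and Lemma~\ref{lem_obst} applies.
\end{proof}

\section{Approximation of Dirac operators with elliptic profiles}\label{sec_conv}

It remains to prove convergence under condition \eqref{eq_E}. Define the matrix function
\[
 U_\eps=\begin{cases}M(p,t/\eps)&\text{in }\Omega_\eps\cap\Omega_+,\\ M(p,t/\eps)\Lambda(p)^{-1}&\text{in }\Omega_\eps\cap\Omega_-,\\ I&\text{outside }\Omega_\eps,\end{cases}
\]
and the nonnegative matrix function $G$ on $\Sigma$ by
\[
 G^2=\int_{-1}^0(M-I)^*(M-I)\,ds+\int_0^1(M-\Lambda)^*(M-\Lambda)\,ds .
\]

\begin{theo}\label{theo_conv}
Let $W$ be an elliptic profile. Then $H_0$ is self-adjoint, and the following holds for $z\in\C\setminus\R$ and all sufficiently small $\eps$.
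\begin{enumerate}[\upshape(i)]
\item $\|R_\eps(z)-U_\eps R_0(z)U_\eps^*\|\le C\eps$.
\item $\|R_\eps(z)-R_0(z)\|=c(z)\eps^{1/2}+O(\eps^{3/4})$, where
\begin{equation}\label{eq_c}
 c(z)=\max_{w\in\{z,\overline z\}}\|G\,\tr^+R_0(w)\|_{L^2(\R^\theta)\to L^2(\Sigma)} .
\end{equation}
One has $c(z)>0$ unless $W=0$ almost everywhere.
\item Let $J\subset\R$ be bounded. Then every point of $\sigma(H_0)\cap J$ has distance at most $C\eps$ from $\sigma(H_\eps)$, and every point of $\sigma(H_\eps)\cap J$ has distance at most $C\eps$ from $\sigma(H_0)$.
\end{enumerate}
\end{theo}

We compare $H_\eps$ with $H_0$ in Section~\ref{sec_compare}, prove the uniform elliptic estimate in Section~\ref{sec_elliptic}, and deduce the theorem in Section~\ref{sec_proof}. We use smooth, locally finite partitions of unity on $\R^\theta$ with
\begin{equation}\label{eq_part}
 \sum_l\varphi_l^2=1,\qquad\operatorname{diam}\supp\varphi_l\le r,\qquad\sum_l|\nabla\varphi_l|^2\le Cr^{-2},
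\end{equation}
where $r$ is small and independent of $\eps$. For these,
\begin{equation}\label{eq_ims}
 \|v\|_1^2\le\sum_l\|\varphi_lv\|_1^2\le Cr^{-2}\|v\|_1^2 .
\end{equation}

\subsection{Comparison of $H_\eps$ and $H_0$}\label{sec_compare}

The functions $U_\eps^{\pm1}$ are bounded uniformly in $\eps$, and for fixed $\eps$ they belong to $W^1_\infty(\Omega_+)$ and $W^1_\infty(\Omega_-)$. The one-sided limits of $U_\eps$ on $\Sigma$ are $M(\cdot,0)$ and $M(\cdot,0)\Lambda^{-1}$. Hence multiplication by $U_\eps$ maps $\dom H_0$ bijectively onto $H^1(\R^\theta)$. For $z\in\C$ define $K_\eps(z)$ on $\dom H_0$ by
\begin{equation}\label{eq_K}
 U_\eps^*(H_\eps-z)U_\eps=H_0-z+K_\eps(z).
\end{equation}

\begin{lemma}\label{lem_K}
For $v,w\in\dom H_0$ one has $K_\eps(z)v=\chi_\eps K_\eps(z)v$ and
\[
 \|K_\eps(z)v\|\le C\|v\|_1,\qquad|\langle K_\eps(z)v,w\rangle|\le C\eps\|v\|_1\|w\|_1,
\]
locally uniformly in $z\in\C$.
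\end{lemma}

\begin{proof}
Write $U=U_\eps$. By \eqref{eq_Mid}, in $\Omega_\eps\setminus\Sigma$ we have
\[
 U^*\alpha_nU=\alpha_n,\qquad(-i\alpha_n\partial_n+V_\eps)Uv=-i\alpha_nU\partial_nv .
\]
So the normal derivatives cancel in \eqref{eq_K}, and $K_\eps(z)v=\sum_{j=1}^\theta B_j\nabla^\top_jv+B_0v$ with
\begin{align*}
 B_j&=-i(U^*\alpha_jU-\alpha_j),\\
 B_0&=-iU^*(\alpha\cdot\nabla^\top U)+m(U^*\beta U-\beta)-z(U^*U-I).
\end{align*}
These coefficients vanish outside $\Omega_\eps$. They are uniformly bounded, since $\nabla^\top t=0$. This proves the first two assertions. By \eqref{eq_layer}, $|\langle B_0v,w\rangle|\le C\eps\|v\|_1\|w\|_1$.

For the first order part we use \eqref{eq_part} with a fixed $r$. Since $\sum_l\varphi_l\nabla\varphi_l=0$,
\[
 \langle B_j\nabla_j^\top v,w\rangle=\sum_l\langle B_j\nabla_j^\top(\varphi_lv),\varphi_lw\rangle .
\]
By \eqref{eq_ims} and the Cauchy--Schwarz inequality we may thus assume that $v$ and $w$ are supported in one chart. There the first order part is a sum of terms
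\[
 \int_{-\eps}^\eps\int_{\R^{\theta-1}}\langle b(y,t)\partial_{y_i}v,w\rangle\,dy\,dt,\qquad b=|\det D\Psi|\sum_jB_j\,\partial_{x_j}y_i .
\]
Replace the factors $\det D\Psi$ and $\partial_{x_j}y_i$ by their values at $(y,0)$. The error is at most $C\eps\|v\|_1\|w\|$. The new coefficient is bounded and Lipschitz in $y$, uniformly in $t$ and $\eps$. After a cut-off it is therefore a uniformly bounded multiplier in $H^{1/2}(\R^{\theta-1})$. As $\partial_{y_i}$ maps $H^{1/2}$ to $H^{-1/2}$, the inner integral is bounded by
\[
 C\|v(\cdot,t)\|_{H^{1/2}}\|w(\cdot,t)\|_{H^{1/2}}\le C\|v\|_1\|w\|_1,
\]
where we used the trace theorem in a half-space. Integration in $t$ gives the factor $\eps$.
\end{proof}

\subsection{A uniform elliptic estimate}\label{sec_elliptic}

This is the only step in which \eqref{eq_E} is used.

\begin{proposition}\label{prop_ell}
If $W$ is elliptic, then for all small $\eps$
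\[
 \|v\|_1\le C(\|H_\eps U_\eps v\|+\|v\|),\qquad v\in\dom H_0 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: frozen coefficients.} Let $x_0\in\Sigma$, $w\in H^1(\R^\theta)$ and $\widetilde u=M(x_0,t/\eps)w$. By \eqref{eq_M} and \eqref{eq_L},
\[
 L_\eps w=\bigl(-i(\alpha\cdot\nabla)+\eps^{-1}W(x_0,t/\eps)\bigr)\widetilde u .
\]
After a Fourier transform in $y$ and the substitution $t=\eps s$, the operator on the right acts at the frequency $k\xi$ as $\eps^{-1}A(x_0,\xi,\eps k)$. Thus \eqref{eq_E} gives $c_*\|\nabla_y\widetilde u\|\le\|L_\eps w\|$, and so $\|\nabla_yw\|\le C\|L_\eps w\|$. Solving \eqref{eq_L} for $\partial_tw$, we obtain
\begin{equation}\label{eq_model}
 \|\nabla w\|\le C\|L_\eps w\|
\end{equation}
with $C$ independent of $x_0$ and $\eps$.

\emph{Step 2: small supports.} Let $v\in\dom H_0$ be supported within distance $2r$ of a point $x_0\in\Sigma$. Put $w=v\circ\Psi$ for $t<0$ and $w=\Lambda(y)^{-1}v\circ\Psi$ for $t>0$. Then $w\in H^1(\R^\theta)$, $(U_\eps v)\circ\Psi=M(y,t/\eps)w$ and $\|v\|_1\le C\|w\|_{H^1}$. Lemma~\ref{lem_local} and \eqref{eq_model} give
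\[
 \|\nabla w\|\le C\|H_\eps U_\eps v\|+Cr\|\nabla w\|+C\|w\| .
\]
Fix $r$ with $Cr\le\frac12$. Then the assertion holds for such $v$. For $\eps<r$ it also holds if $\dist(\supp v,\Sigma)>r$, since then $H_\eps U_\eps v=(-i(\alpha\cdot\nabla)+m\beta)v$.

\emph{Step 3: the general case.} With this $r$ in \eqref{eq_part}, Step 2 applies to every $\varphi_lv$. Since $[H_\eps,\varphi_l]=-i\alpha\cdot\nabla\varphi_l$, we have
\[
 \sum_l\|H_\eps U_\eps\varphi_lv\|^2\le2\|H_\eps U_\eps v\|^2+C\|v\|^2 .
\]
The assertion follows from \eqref{eq_ims}.
\end{proof}

\subsection{Convergence of the resolvents and the spectra}\label{sec_proof}

\begin{proof}[Proof of Theorem~\ref{theo_conv}]
For $z\in\C\setminus\R$ put $S_\eps(z)=U_\eps^{-1}R_\eps(z)(U_\eps^*)^{-1}$. This is the inverse of the operator in \eqref{eq_K}, and $S_\eps(z)^*=S_\eps(\overline z)$. By Proposition~\ref{prop_ell},
\begin{equation}\label{eq_S}
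 \|S_\eps(z)f\|_1\le C\|f\| .
\end{equation}

\emph{Self-adjointness.} Let $f\in L^2$ and $v_\eps=S_\eps(z)f$, so that $(H_0-z)v_\eps=f-K_\eps(z)v_\eps$. The last term is bounded in $L^2$ and supported in $\Omega_\eps$, and hence it tends weakly to zero. The space $\dom H_0$ is closed in $H^1(\R^\theta\setminus\Sigma)$. So a subsequence of $v_\eps$ has a weak limit $v\in\dom H_0$ with $(H_0-z)v=f$ and $\|v\|_1\le C\|f\|$. Therefore the symmetric operator $H_0$ is self-adjoint, and
\begin{equation}\label{eq_R0}
 \|R_0(z)f\|_1\le C\|f\| .
\end{equation}

(i) By \eqref{eq_K}, $S_\eps(z)-R_0(z)=-S_\eps(z)K_\eps(z)R_0(z)$. Lemma~\ref{lem_K}, \eqref{eq_S} and \eqref{eq_R0} give
\[
 |\langle(S_\eps(z)-R_0(z))f,g\rangle|=|\langle K_\eps(z)R_0(z)f,S_\eps(\overline z)g\rangle|\le C\eps\|f\|\|g\| .
\]
Multiplication by $U_\eps$ from the left and by $U_\eps^*$ from the right proves (i).

(ii) Write $\chi=\chi_\eps$, $R_0=R_0(z)$ and $E=U_\eps-I=\chi E\chi$. By \eqref{eq_layer} and \eqref{eq_R0}, used for $z$ and $\overline z$, we have $\|\chi R_0\|+\|R_0\chi\|\le C\eps^{1/2}$. Applying \eqref{eq_layer} to $v=R_0\chi f$ then gives $\|\chi R_0\chi\|\le C\eps^{3/4}$. Hence, by (i),
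\[
 R_\eps(z)-R_0=ER_0(1-\chi)+(1-\chi)R_0E^*+O(\eps^{3/4}).
\]
The main term is an off-diagonal block operator with respect to $\ran\chi\oplus\ran(1-\chi)$. Its norm is the larger of the norms of its two entries, and so
\[
 \|R_\eps(z)-R_0(z)\|=\max_{w\in\{z,\overline z\}}\|ER_0(w)\|+O(\eps^{3/4}).
\]
Let $v\in\dom H_0$. By \eqref{eq_layer2} we may replace $v$ in $Ev$ by its traces, with an error $O(\eps)\|v\|_1$ in $L^2$. At the point $x+\eps s\nu(x)$ we have
\begin{align*}
 E\,\tr^+v&=(M(x,s)-I)\,\tr^+v&&\text{for }-1<s<0,\\
 E\,\tr^-v&=(M(x,s)-\Lambda(x))\,\tr^+v&&\text{for }0<s<1 .
\end{align*}
Consequently
\[
 \|Ev\|=\eps^{1/2}\|G\,\tr^+v\|_{L^2(\Sigma)}+O(\eps)\|v\|_1,
\]
and the asymptotic formula follows from \eqref{eq_R0}.

If $c(z)=0$, then $G\,\tr^+v=0$ for all $v\in\dom H_0$. Taking $v=U_\eps^{-1}u$ with $u\in C_c^\infty(\R^\theta)$ shows that $G=0$. Then $M(x,\cdot)$ is constant on $(-1,0)$ and on $(0,1)$, and \eqref{eq_M} gives $W=0$ almost everywhere.

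(iii) For $\mu\in J$ and $v,w\in\dom H_0$, Lemma~\ref{lem_K} gives
\begin{equation}\label{eq_form}
 |\langle(H_\eps-\mu)U_\eps v,U_\eps w\rangle-\langle(H_0-\mu)v,w\rangle|\le C\eps\|v\|_1\|w\|_1 .
\end{equation}
Let $\mu\in\sigma(H_0)$ and suppose that $\delta=\dist(\mu,\sigma(H_\eps))>0$. Choose $v_j$ with $\|v_j\|=1$ and $(H_0-\mu)v_j\to0$, and define $w_j$ by $(H_\eps-\mu)U_\eps w_j=(U_\eps^*)^{-1}v_j$. By \eqref{eq_R0} and Proposition~\ref{prop_ell},
\[
 \|v_j\|_1\le C,\qquad\|w_j\|_1\le C(1+\delta^{-1})
\]
for large $j$. For $(v,w)=(v_j,w_j)$ the first scalar product in \eqref{eq_form} equals $1$, and the second tends to $0$. Thus $1\le C\eps(1+\delta^{-1})$, which gives $\delta\le C\eps$ for small $\eps$.

If $\mu\in\sigma(H_\eps)$ and $\delta=\dist(\mu,\sigma(H_0))>0$, choose $v_j$ with $\|v_j\|=1$ and $(H_\eps-\mu)U_\eps v_j\to0$, and put $w_j=(H_0-\mu)^{-1}v_j$. The same bounds hold. Now the first scalar product tends to $0$ and the second equals $1$, so again $\delta\le C\eps$.
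\end{proof}

\begin{thebibliography}{99}

\bibitem{BHS23}
J.~Behrndt, M.~Holzmann, and C.~Stelzer-Landauer.
Approximation of Dirac operators with $\delta$-shell potentials in the norm resolvent sense, I. Qualitative results.
\emph{Math. Nachr.}, DOI: 10.1002/mana.70004; arXiv:2308.13344.

\bibitem{BHS25}
J.~Behrndt, M.~Holzmann, and C.~Stelzer-Landauer.
Approximation of Dirac operators with $\delta$-shell potentials in the norm resolvent sense, II. Quantitative results.
arXiv:2507.01482, 2025.

\bibitem{BHT23}
J.~Behrndt, M.~Holzmann, and M.~Tu\v{s}ek.
Two-dimensional Dirac operators with general $\delta$-shell interactions supported on a straight line.
\emph{J. Phys. A} 56(4): 045201, 2023.

\bibitem{CLMT21}
B.~Cassano, V.~Lotoreichik, A.~Mas, and M.~Tu\v{s}ek.
General $\delta$-shell interactions for the two-dimensional Dirac operator: self-adjointness and approximation.
\emph{Rev. Mat. Iberoam.} 39(4): 1443--1492, 2023.

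\bibitem{ELP14}
D.\,M.~Elton, M.~Levitin, and I.~Polterovich.
Eigenvalues of a one-dimensional Dirac operator pencil.
\emph{Ann. Henri Poincar\'e} 15: 2321--2377, 2014.

\bibitem{H97}
R.\,J.~Hughes.
Relativistic point interactions: approximation by smooth potentials.
\emph{Rep. Math. Phys.} 39(3): 425--432, 1997.

\bibitem{KS03}
M.~Klaus and J.\,K.~Shaw.
On the eigenvalues of Zakharov--Shabat systems.
\emph{SIAM J. Math. Anal.} 34(4): 759--773, 2003.

\bibitem{MP18}
A.~Mas and F.~Pizzichillo.
Klein's paradox and the relativistic $\delta$-shell interaction in $\R^3$.
\emph{Anal. PDE} 11(3): 705--744, 2018.

\bibitem{R22}
V.~Rabinovich.
Dirac operators with delta-interactions on smooth hypersurfaces in $\R^n$.
\emph{J. Fourier Anal. Appl.} 28(2): 20, 2022.

\bibitem{S89}
P.~\v{S}eba.
Klein's paradox and the relativistic point interaction.
\emph{Lett. Math. Phys.} 18(1): 77--86, 1989.

\bibitem{SL24}
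C.~Stelzer-Landauer.
\emph{Approximation of Dirac Operators with Delta-Shell Potentials in the Norm Resolvent Sense.}
Verlag der TU Graz, Graz, 2025.

\bibitem{SL25}
C.~Stelzer-Landauer.
Approximation of Dirac operators with confining electrostatic and Lorentz scalar $\delta$-shell potentials.
arXiv:2505.22191, 2025.

\bibitem{T20}
M.~Tu\v{s}ek.
Approximation of one-dimensional relativistic point interactions by regular potentials revised.
\emph{Lett. Math. Phys.} 110(10): 2585--2601, 2020.

\bibitem{Z23}
M.~Zreik.
On the approximation of the $\delta$-shell interaction for the 3-D Dirac operator.
\emph{Cubo} 26(3): 489--505, 2024.

\end{thebibliography}

\end{document}
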